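\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\SN}{\mathbb S_N}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\cL}{\mathcal L}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform-in-time estimates via the maximum principle]
{Uniform-in-time estimates for mean-field type SDEs via the maximum principle}
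\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniform-in-time Wasserstein estimate of Bao and
Hao, which compares a McKean--Vlasov SDE, dissipative only at long distance,
with a perturbed particle system. The proof constructs no coupling of
processes. The maximum principle shows that the Kolmogorov equation of the
unperturbed particle system contracts Lipschitz constants at a rate independent
of the number of particles. It\^o's formula, applied to each of the two systems
separately, then gives the estimate with explicit constants.

\medskip
\noindent\textbf{Keywords:} Maximum principle, Kolmogorov equation, mean-field
type SDE, propagation of chaos, uniform-in-time estimate.

\smallskip
\noindent\textbf{MSC 2020:} 60H10, 35B50, 60K35.
\end{abstract}

\maketitle

\section{Introduction, main result and an application}

\subsection{Introduction}
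Let $N\ge1$, and consider two systems of $\R^d$-valued processes indexed by
$i\in\SN:=\{1,\dots,N\}$:
\begin{align}
\dd X_t^i&=b(X_t^i,\mathscr L_{X_t^i})\,\dd t+\sigma\,\dd W_t^i
 +\sigma_0(X_t^i)\,\dd B_t^i,\label{MV}\\
\dd X_t^{i,N}&=\tilde b(X^{i,N}_{\theta_t},\tilde\mu^N_{\bar\theta_t})\,\dd t
 +\sigma\,\dd W_t^i+\sigma_0(X_t^{i,N})\,\dd B_t^i.\label{PS}
\end{align}
Here $b,\tilde b:\R^d\times\mathscr P(\R^d)\to\R^d$, $\sigma\in\R$ and
$\sigma_0:\R^d\to\R^d\otimes\R^m$. The $W^i$ and $B^i$ are independent
$(\mathscr F_t)$-Brownian motions of dimensions $d$ and $m$. We write
$\mathscr L_X$ for the law of $X$ and put
$\tilde\mu_t^N:=\frac1N\sum_j\delta_{X_t^{j,N}}$. The time changes
$\theta_t\ge-r_0$ and $\bar\theta_t\ge0$ describe a delay or a time grid, and
each $X^{i,N}$ starts from a segment in $\mathscr C:=C([-r_0,0];\R^d)$. The
quantity
\[
\psi_t^i:=b(X_t^{i,N},\tilde\mu_t^N)
 -\tilde b(X^{i,N}_{\theta_t},\tilde\mu^N_{\bar\theta_t})
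\]
measures how far \eqref{PS} is from the \emph{exact particle system}, which is
the case $\tilde b=b$, $\theta_t=\bar\theta_t=t$.

Suppose that $b$ is dissipative at long distance, and that the Lipschitz
constant $K$ of the interaction and that of $\sigma_0$ are small. Bao and Hao
\cite[Theorem 1.3]{BH} proved that the $L^1$-Wasserstein distance then satisfies
\begin{equation}\label{goal}
\W_1\big(\mathscr L_{X_t^i},\mathscr L_{X_t^{i,N}}\big)\le
C\Big(\e^{-\lambda^*t}\W_1\big(\mathscr L_{X_0^i},\mathscr L_{X_0^{i,N}}\big)
+\frac{\one_{\{K>0\}}}{\sqrt N}
+\int_0^t\e^{-\lambda^*(t-s)}\E|\psi_s^i|\,\dd s\Big)
\end{equation}
with $C,\lambda^*>0$ independent of $t$ and $N$. They applied this to
propagation of chaos, delay equations and numerical schemes. The purpose of this
note is a simpler proof of \eqref{goal}.

\subsubsection{Proofs by coupling}
The usual route to such estimates is the reflection coupling of Lindvall and
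Rogers \cite{LR}. Two particles with different drifts separate again after they
meet, so the reflection has to be switched off near the diagonal. Eberle
\cite{Eb} used such a cut-off to obtain contraction uniformly in $N$. Durmus,
Eberle, Guillin and Zimmer \cite{DEGZ} and Liu, Wu and Zhang \cite{LWZ} used it
to prove uniform-in-time propagation of chaos. The proof in \cite{BH} is of this
kind, as is the recent treatment of common noise in \cite{ZS}. One sets up a
coupled system with additional Brownian motions, identifies its marginals,
derives an It\^o inequality for the non-smooth distance, and finally removes the
cut-off.

Closer to our argument is that of Huang \cite{Hu}; see also \cite{HYY}. It treats
the exact particle system with a one-sided Lipschitz drift, and allows
interaction in the noise. It combines Duhamel's formula for the
time-inhomogeneous decoupled SDE with gradient estimates and a reflection
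coupling, and leads to an integral inequality for the distance.

\subsubsection{A proof by the maximum principle}
We regard \emph{both} \eqref{MV} and \eqref{PS} as drift perturbations of the
exact particle system, and test each against a solution $u$ of its Kolmogorov
equation. The two processes are never compared pathwise, and everything reduces
to a Lipschitz bound for $u$. We prove that bound by doubling the variables. The
diagonal, which forces the cut-off in the coupling proofs, is then the trivial
case: if the two copies of a particle coincide at the maximum point, so do their
one-particle coefficients, and ellipticity gives the required sign.

The tools are known. Doubling of variables with a concave modulus is the method
of Ishii and Lions \cite{IL}. Porretta and Priola \cite{PP} developed it for
unbounded coefficients and explained its relation to coupling. Natile, Peletier
and Savar\'e \cite{NPS} and Porretta \cite{Po} combined doubling with duality to
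obtain contraction and decay for Fokker--Planck equations. Bounds like
Lemma~\ref{lip} were obtained by coupling in \cite{Eb,LWZ}, and our concave
function is that of \cite{BH} with other constants. Our contribution is to run
the maximum principle one particle at a time, and to show that this suffices for
\eqref{goal}.

\subsection{Main result}
The hypotheses are those of \cite{BH}. The drift has the form
\[
b(x,\varrho)=b_1(x)+(b_0*\varrho)(x),\qquad
(b_0*\varrho)(x):=\int_{\R^d}b_0(x-y)\,\varrho(\dd y),
\]
and the following conditions hold for all $x,y\in\R^d$.
\begin{enumerate}
\item[$(\mathbf A_1)$] The map $b_1$ is continuous and
\begin{equation}\label{diss}
\la x-y,b_1(x)-b_1(y)\ra\le|x-y|\phi(|x-y|)\one_{\{|x-y|\le\ell_0\}}
-\lambda|x-y|^2\one_{\{|x-y|>\ell_0\}},
\end{equation}
where $\ell_0\ge0$, $\lambda>0$, and $\phi$ is continuous and increasing with
$\phi(0)=0$. In addition, $|b_0(x)-b_0(y)|\le K|x-y|$ for some $K\ge0$.
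\item[$(\mathbf A_2)$] We have $\sigma\ne0$ and
$\|\sigma_0(x)-\sigma_0(y)\|_{\rm HS}^2\le L|x-y|^2$ for some $L\ge0$.
\end{enumerate}
As in \cite{BH}, both systems are assumed strongly well-posed, with i.i.d.\
initial data of laws $\mu$ on $\R^d$ and $\nu$ on $\mathscr C$ respectively.
Solutions are understood in the usual sense: they are continuous and adapted,
and $\E|X_t^i|$ is locally bounded in $t$. We use uniqueness only to know that
the $X^i$ are i.i.d.\ and the $X^{i,N}$ are exchangeable. Let $\mu_t$ and
$\nu_t^N$ be the laws of $X_t^i$ and $X_t^{i,N}$, and let $\nu_0$ be the
time-zero marginal of $\nu$. Set
\[
M:=\phi(\ell_0)+\lambda\ell_0,\qquad A:=1+\e^{M\ell_0/\sigma^2},\qquad
\kappa:=\lambda-\frac L2,\qquad c:=\frac\kappa A-2K,
\]
and, when $c>0$,
\[
D:=M+|b_1(0)|+|b_0(0)|+\sqrt L\,\|\sigma_0(0)\|_{\rm HS},\qquad
C_0:=\frac{D^2}{c^2}+\frac{d\sigma^2+\|\sigma_0(0)\|_{\rm HS}^2}{c}.
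\]

\begin{theorem}\label{main}
Let $(\mathbf A_1)$ and $(\mathbf A_2)$ hold with $c>0$, and let
$\mu\in\mathscr P_2(\R^d)$ and $\nu\in\mathscr P_1(\mathscr C)$. Put
$C_\mu:=(2\mu(|\cdot|^2)+2C_0)^{1/2}$. Then, for all $t>0$, $N\ge1$ and
$i\in\SN$,
\begin{equation}\label{est}
\W_1(\mu_t,\nu_t^N)\le A\Big(\e^{-ct}\W_1(\mu,\nu_0)+\frac{KC_\mu}{c\sqrt N}
+\int_0^t\e^{-c(t-s)}\E|\psi_s^i|\,\dd s\Big).
\end{equation}
In particular, \eqref{goal} holds with $\lambda^*=\lambda/(4A)$ and a single
constant $C$ for all $K\le K^*:=\lambda/(8A)$ and $L\le L^*:=\lambda$.
\end{theorem}

\begin{remark}
\emph{Dependence on $\mu$.} The statement in \cite{BH} does not display the
dependence of $C$ on the second moment of $\mu$. It enters the proof there
through \cite[Lemma 2.2]{BH}, and it cannot be removed. Indeed, take the exact
particle system with $d=\sigma=1$, $\sigma_0=0$, $b_1(x)=-x$, $b_0(x)=-Kx$,
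$K>0$ and $\mu=\nu_0=\mathcal N(0,R^2)$. Then $\mu_t$ and $\nu_t^N$ are centred
Gaussian laws. As $R\to\infty$, their variances are
\[
R^2\e^{-2(1+K)t}+O(1)\quad\text{and}\quad
R^2\big(N^{-1}\e^{-2t}+(1-N^{-1})\e^{-2(1+K)t}\big)+O(1).
\]
So $\W_1(\mu_t,\nu_t^N)\to\infty$ for fixed $t>0$ and $N$, whereas the right-hand
side of \eqref{goal} is $C/\sqrt N$.

\emph{Generality.} The proof uses $\phi$ only through the bound
$\phi\le\phi(\ell_0)$ on $[0,\ell_0]$. It does not use the form of the drift in
\eqref{PS}, only that the pairs $(X^{i,N},\psi^i)$ are identically distributed.
Adapted random time grids that are symmetric in the particles, such as that of
the adaptive scheme in \cite{BH}, are therefore included.
\end{remark}

\subsection{An application}
The backward Euler--Maruyama scheme with step $\delta>0$ is the case
$\sigma_0=0$, $\tilde b=b$, $\bar\theta_t=\lfloor t/\delta\rfloor\delta$ and
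$\theta_t=\bar\theta_t+\delta$ of \eqref{PS}. Estimate \eqref{goal} is applied to
it in \cite[Theorem 1.8]{BH}, with $b_1\in C^1$ and $\phi$ linear. This process
is adapted only at the grid points, so It\^o's formula does not apply to it
directly. The following variant covers it.

\begin{theorem}\label{implicit}
In the setting of Theorem~\ref{main}, let $\sigma_0=0$, let $b_1$ be locally
Lipschitz, and let $\phi(r)=\lambda_0r$. Instead of adaptedness of $X^{i,N}$,
assume only that $X^{i,N}_{k\delta}$ is $\mathscr F_{k\delta}$-measurable for all
integers $k\ge0$ and all $i\in\SN$. Then \eqref{est} holds with the integral
multiplied by $\e^{(c+\lambda_0+2K)\delta}$.
\end{theorem}

Section~\ref{sec2} proves Theorem~\ref{main}, and Section~\ref{sec3} proves
Theorem~\ref{implicit}.

\section{Proof of Theorem \ref{main}}\label{sec2}

Besides It\^o's formula, we use two textbook facts. The first is
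Kantorovich--Rubinstein duality \cite[Chapter 5]{Vi}: $\W_1(\varrho,\varrho')$ is
the supremum of $\varrho(h)-\varrho'(h)$ over bounded $1$-Lipschitz functions
$h$. The second is the solvability of linear parabolic equations
\cite[Theorem 2.2.1]{LB}.
\begin{enumerate}
\item[$(\mathbf P)$] Let
$\mathcal G=\sum a_{jk}\partial_j\partial_k+\sum\beta_j\partial_j$ have locally
Lipschitz coefficients on $\R^n$, with $(a_{jk})$ symmetric and positive definite
at every point. For each bounded continuous $g$ there is
$u\in C([0,\infty)\times\R^n)\cap C^{1,2}((0,\infty)\times\R^n)$ with
$\partial_tu=\mathcal Gu$, $u(0,\cdot)=g$ and $|u|\le\|g\|_\infty$.
\end{enumerate}
This is an existence statement only. It assumes no dissipativity and provides
neither a gradient bound nor any decay.

For $\bx=(x_1,\dots,x_N)\in(\R^d)^N$, put $\|\bx\|:=\sum_i|x_i|$ and
$\varrho_\bx:=\frac1N\sum_j\delta_{x_j}$. Write $H[v]:=\la Hv,v\ra$ for a matrix
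$H$, and let $\sigma_0^k$ be the $k$-th column of $\sigma_0$. The generators of
one particle without interaction and of the exact particle system are
\[
\cL_0p:=\la b_1,\nabla p\ra+\frac{\sigma^2}2\Delta p
+\frac12\sum_{k=1}^m\nabla^2p[\sigma_0^k],\qquad
\cL:=\sum_{i=1}^N\Big(\cL_0^{(i)}+\big\la(b_0*\varrho_\bx)(x_i),\nabla_i\big\ra\Big),
\]
where $\cL_0^{(i)}$ and $\nabla_i$ act on $x_i$.

We record two elementary inequalities. With $r=|x-y|$, the right-hand side of
\eqref{diss} is at most $r(M\one_{\{r\le\ell_0\}}-\lambda r)$. Take $y=0$ in
$(\mathbf A_1)$ and $(\mathbf A_2)$, and use $\kappa\ge c+2K$ and
$2D|x|\le c|x|^2+D^2/c$. For $\varrho\in\mathscr P_1(\R^d)$ this gives
\begin{equation}\label{lyap}
\begin{split}
&2\la x,b(x,\varrho)\ra+d\sigma^2+\|\sigma_0(x)\|_{\rm HS}^2\\
&\qquad\le-2(\kappa-K)|x|^2+2K|x|\varrho(|\cdot|)+2D|x|+d\sigma^2
+\|\sigma_0(0)\|_{\rm HS}^2\\
&\qquad\le c(C_0-|x|^2)+2K|x|\big(\varrho(|\cdot|)-|x|\big).
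\end{split}
\end{equation}
Next, define $f$ on $[0,\infty)$ by $f(0)=0$ and
$f'(r)=1+\e^{M(\ell_0-r)/\sigma^2}$. The exponential is at least $1$ on
$[0,\ell_0]$, so
\begin{equation}\label{f}
1\le f'\le A,\qquad f''\le0,\qquad
2\sigma^2f''(r)+Mf'(r)\one_{\{r\le\ell_0\}}\le0.
\end{equation}

The first lemma is a second-derivative test for a single particle.

\begin{lemma}\label{touch}
Let $p,q\in C^2(\R^d)$, and let $(x,y)$ be a maximum point of
$(x',y')\mapsto p(x')-q(y')-f(|x'-y'|)$, possibly with $x=y$. Then
\[
\nabla p(x)=\nabla q(y),\qquad|\nabla p(x)|\le A,\qquad
\cL_0p(x)-\cL_0q(y)\le-\kappa|x-y|.
\]
\end{lemma}

\begin{proof}
Translating both points by the same vector does not change their distance. Hence
$\nabla p(x)=\nabla q(y)$ and $\nabla^2p(x)\le\nabla^2q(y)$. Moving only the first
point gives $p(x')-p(x)\le A|x'-x|$, so $|\nabla p(x)|\le A$. If $x=y$, the
coefficients of $\cL_0$ at the two points agree, and the last claim follows.

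Let $r:=|x-y|>0$ and $\omega:=(x-y)/r$. Then $\nabla p(x)=f'(r)\omega$.
Differentiating twice along $s\mapsto(x+sv,y+sw)$ gives, for all $v,w\in\R^d$,
\[
\nabla^2p(x)[v]-\nabla^2q(y)[w]\le f''(r)\la\omega,v-w\ra^2
+\frac{f'(r)}r\big(|v-w|^2-\la\omega,v-w\ra^2\big).
\]
Take $(v,w)=(\omega,-\omega)$, and then let $v=w$ run through an orthonormal basis
of $\omega^\perp$. The sum of these inequalities is
$\Delta p(x)-\Delta q(y)\le4f''(r)$. For $(v,w)=(\sigma_0^k(x),\sigma_0^k(y))$,
$1\le k\le m$, the right-hand sides add up to at most $Lrf'(r)$. Therefore, by
\eqref{diss} and \eqref{f},
\[
\cL_0p(x)-\cL_0q(y)\le f'(r)\big(M\one_{\{r\le\ell_0\}}-\lambda r\big)
+2\sigma^2f''(r)+\frac L2rf'(r)\le-\kappa r.\qedhere
\]
\end{proof}

From now on, $g$ is a bounded function on $(\R^d)^N$ with
$|g(\bx)-g(\by)|\le\|\bx-\by\|$.

\begin{lemma}\label{lip}
Suppose that $b_1$ is locally Lipschitz, and let $u$ be given by $(\mathbf P)$
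for $\cL$ and $g$. Then
\[
|u(t,\bx)-u(t,\by)|\le A\e^{-ct}\|\bx-\by\|,\qquad t\ge0,\quad\bx,\by\in(\R^d)^N.
\]
In particular, $|\nabla_iu(t,\cdot)|\le A\e^{-ct}$ for $t>0$ and $i\in\SN$.
\end{lemma}

\begin{proof}
Let $V(\bx):=\sum_i|x_i|^2$. Sum \eqref{lyap} over $x=x_i$ with
$\varrho=\varrho_\bx$. By the Cauchy--Schwarz inequality,
$\cL V<\gamma:=cC_0N+1$. For $\eta>0$, the functions
$u^\pm:=u\pm\eta(V+\gamma t)$ thus satisfy $\partial_tu^-<\cL u^-$ and
$\partial_tu^+>\cL u^+$. Fix $T>0$. Since $u$ is bounded and $V$ tends to
infinity at infinity,
\[
\Phi(t,\bx,\by):=u^-(t,\bx)-u^+(t,\by)-\e^{-ct}\sum_{i=1}^Nf(|x_i-y_i|)
\]
attains its maximum over $[0,T]\times(\R^d)^N\times(\R^d)^N$ at some point
$(t,\bx,\by)$.

Suppose that $t>0$. For each $i$, freeze all variables except $x_i$ and $y_i$,
and apply Lemma~\ref{touch} to $\e^{ct}u^-$ and $\e^{ct}u^+$. Summing over $i$, we
obtain
\begin{align*}
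\e^{ct}\big(\cL u^-(t,\bx)-\cL u^+(t,\by)\big)
&\le-\kappa\|\bx-\by\|
+A\sum_{i=1}^N\big|(b_0*\varrho_\bx)(x_i)-(b_0*\varrho_\by)(y_i)\big|\\
&\le-(\kappa-2AK)\|\bx-\by\|=-cA\|\bx-\by\|.
\end{align*}
As $f(r)\le Ar$, it follows that
\[
\partial_t\Phi(t,\bx,\by)<\cL u^-(t,\bx)-\cL u^+(t,\by)+cA\e^{-ct}\|\bx-\by\|\le0,
\]
which is impossible at a maximum with $t\in(0,T]$. So the maximum is attained at
$t=0$, where $\Phi\le0$ because $f(r)\ge r$. Thus $\Phi\le0$ everywhere. Now let
$\eta\downarrow0$ and use $f(r)\le Ar$ again.
\end{proof}

For general $b_1$, choose locally Lipschitz maps $b_1^n$ that satisfy
\eqref{diss} and converge to $b_1$ locally uniformly. Mollifications of $b_1$ will
do, since \eqref{diss} is preserved by translations and averages. Let $u_n$ be the
function of Lemma~\ref{lip} with $b_1^n$ in place of $b_1$. The constants $A$ and
$c$ do not depend on $n$.

We say that a continuous adapted process $\bY=(Y^1,\dots,Y^N)$ has
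\emph{residual} $\xi=(\xi^1,\dots,\xi^N)$ if
\[
\dd Y_s^i=\big(b(Y_s^i,\varrho_{\bY_s})-\xi_s^i\big)\,\dd s+\sigma\,\dd W_s^i
+\sigma_0(Y_s^i)\,\dd B_s^i,\qquad i\in\SN.
\]

\begin{lemma}\label{ito}
If $\bY$ has residual $\xi$, then for every $t>0$,
\[
\limsup_{n\to\infty}\big|\E g(\bY_t)-\E u_n(t,\bY_0)\big|
\le A\int_0^t\e^{-c(t-s)}\E\|\xi_s\|\,\dd s.
\]
\end{lemma}

\begin{proof}
By It\^o's formula and the equation for $u_n$, the process $u_n(t-s,\bY_s)$,
$0\le s<t$, has drift
\[
\sum_{i=1}^N\big\la\nabla_iu_n(t-s,\bY_s),\,(b_1-b_1^n)(Y_s^i)-\xi_s^i\big\ra.
\]
Stop it at $\tau:=\inf\{s\ge0:\|\bY_s\|\ge R\}$, so that its stochastic integrals
have bounded integrands. The stopped process is bounded by $\|g\|_\infty$,
extends continuously to $s=t$, and equals $g(\bY_t)$ there when $\tau\ge t$.
Taking expectations and using Lemma~\ref{lip}, we get
\begin{align*}
\big|\E g(\bY_t)-\E u_n(t,\bY_0)\big|
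&\le2\|g\|_\infty\mathbb P(\tau<t)+ANt\sup_{|x|\le R}|b_1(x)-b_1^n(x)|\\
&\quad+A\int_0^t\e^{-c(t-s)}\E\|\xi_s\|\,\dd s.
\end{align*}
Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

The process $\bX^N:=(X^{i,N})_{i\in\SN}$ has residual $\psi$. The process
$\bX:=(X^i)_{i\in\SN}$ has residual $\zeta$, where
\[
\zeta_s^i:=\frac1N\sum_{j=1}^N\chi_s^{ij},\qquad
\chi_s^{ij}:=b_0(X_s^i-X_s^j)-(b_0*\mu_s)(X_s^i).
\]
We bound $\zeta$ by the classical variance computation; see \cite{Sz}.

\begin{lemma}\label{lln}
For all $s\ge0$ and $i\in\SN$, we have $\E|\zeta_s^i|\le KC_\mu/\sqrt N$.
\end{lemma}

\begin{proof}
By \eqref{lyap}, the drift of $\e^{cs}|X_s^i|^2$ is at most
\[
\e^{cs}\big(cC_0+2K|X_s^i|(\E|X_s^i|-|X_s^i|)\big).
\]
On each bounded time interval this expression is bounded above by a constant, and
its expectation is at most $cC_0\e^{cs}$. Localization and Fatou's lemma therefore
give $\E|X_s^i|^2\le\mu(|\cdot|^2)+C_0$. Since
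$|\chi_s^{ij}|\le K\int|X_s^j-y|\,\mu_s(\dd y)$, it follows that
$\E|\chi_s^{ij}|^2\le K^2C_\mu^2$ for every $j$, including $j=i$.

Of two distinct indices $j,k$, at least one, say $j$, differs from $i$. Given
$(X_s^l)_{l\ne j}$, the variable $\chi_s^{ij}$ is centred and $\chi_s^{ik}$ is
fixed. The $N$ summands are thus orthogonal in $L^2$, and
$\E|\zeta_s^i|^2\le K^2C_\mu^2/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h:\R^d\to\R$ be bounded and $1$-Lipschitz, and take $g(\bx)=\sum_jh(x_j)$.
Let $\pi$ be an optimal transport plan between $\mu$ and $\nu_0$. Integrating the
bound of Lemma~\ref{lip} against $\pi^{\otimes N}$ gives
\[
\big|\E u_n(t,\bX_0)-\E u_n(t,\bX_0^N)\big|\le AN\e^{-ct}\W_1(\mu,\nu_0).
\]
Combining this with Lemma~\ref{ito} for $\bX$ and for $\bX^N$, we obtain
\[
\big|\E g(\bX_t)-\E g(\bX_t^N)\big|\le AN\e^{-ct}\W_1(\mu,\nu_0)
+A\int_0^t\e^{-c(t-s)}\big(\E\|\zeta_s\|+\E\|\psi_s\|\big)\,\dd s.
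\]
By exchangeability, the left-hand side is $N|\mu_t(h)-\nu_t^N(h)|$, and
$\E\|\psi_s\|=N\E|\psi_s^i|$. Divide by $N$, insert Lemma~\ref{lln}, and take the
supremum over $h$. This proves \eqref{est}.

Finally, if $K\le K^*$ and $L\le L^*$, then $c\ge\lambda^*$. Hence $KC_\mu/c$ is
bounded uniformly in such $K$ and $L$, and it vanishes for $K=0$. So \eqref{est}
implies \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{implicit}}\label{sec3}

Here we may take $b_1^n=b_1$ and $u_n=u$. Adaptedness of $\bX^N$ was used above
only in Lemma~\ref{ito}, so only that step needs a replacement.

\begin{proof}[Proof of Theorem \ref{implicit}]
Fix $t>0$ and put $t_k:=(k\delta)\wedge t$. For $k$ with $t_k<t$, let $\bZ$ solve
the exact particle system on $[t_k,t_{k+1}]$, with $\bZ_{t_k}=\bX^N_{t_k}$ and the
same Brownian motions. It exists because the coefficients are locally Lipschitz
and $\cL V<\gamma$. By It\^o's formula, $u(t-s,\bZ_s)$ is a bounded martingale, so
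\[
\E u(t-t_{k+1},\bZ_{t_{k+1}})=\E u(t-t_k,\bX^N_{t_k}).
\]
The noise cancels in $\bX^N-\bZ$. By $(\mathbf A_1)$, pathwise and for almost
every $s$,
\[
\frac{\dd}{\dd s}\|\bX_s^N-\bZ_s\|\le(\lambda_0+2K)\|\bX_s^N-\bZ_s\|+\|\psi_s\|.
\]
Gronwall's inequality and Lemma~\ref{lip} now yield
\[
\big|\E u(t-t_{k+1},\bX^N_{t_{k+1}})-\E u(t-t_k,\bX^N_{t_k})\big|
\le A\e^{(c+\lambda_0+2K)\delta}\int_{t_k}^{t_{k+1}}\e^{-c(t-s)}\E\|\psi_s\|\,\dd s.
\]
Summing over $k$ gives the conclusion of Lemma~\ref{ito} for $\bX^N$, with the
extra factor $\e^{(c+\lambda_0+2K)\delta}$. The rest of the proof of
Theorem~\ref{main} is unchanged.
\end{proof}

\end{document}
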